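\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Connections with prescribed paths]{Connections with prescribed paths: parallel endomorphisms and almost complex structures on the six-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give projectively invariant conditions that are necessary and sufficient for an arbitrary field of endomorphisms to be parallel for a connection with prescribed unparametrised geodesics. This extends the criterion of Gover and Nurowski for almost complex structures, and corrects the accompanying description of the connections. We then solve these conditions on the even dimensional spheres. The almost complex structures on $S^6$ that are parallel for a connection whose geodesics are great circles correspond, up to orientation, to the complex octonionic cross products on $\C^7$ whose quadric has no real points. They form a family of complex dimension $34$. Those that are orthogonal for the round metric are the conformal images of the standard structure.
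\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a manifold with a projective structure $p$, that is, a class of torsion-free connections sharing their unparametrised geodesics, or \emph{paths}. One may ask whether a given tensor field is parallel for some connection, with torsion allowed, that has these paths. For an almost complex structure $J$, Gover and Nurowski \cite[Theorem 5.10]{GN} answer this by the vanishing of a projectively invariant tensor $G_-^{\rm symm}$, and they then call $J$ and $p$ \emph{compatible}. On a surface, compatibility means that $p$ contains a Weyl connection for the conformal class of $J$. Mettler \cite{Me} showed that on $S^2$, with the great circles as paths, such connections correspond to the smooth conics in $\CP^2$ without real points. We know of no such classification in higher dimensions. On $S^6$ the closest results are that no compatible structure is integrable, which follows from Wilson's extension \cite{Wi} of the theorem of Blanchard and LeBrun \cite{LB}, and Friedrich's determination of the nearly K\"ahler structures for the round metric \cite{Fr}.

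This article has two aims. The first is to remove the hypothesis $J^2=-1$ from the criterion. The second is to find all its solutions on the even dimensional spheres.

Section \ref{endo} deals with the first. Theorem \ref{crit} shows that an endomorphism field $A$ is parallel for a connection with the paths of $p$ if and only if its invariant factors are constant, an invariant tensor $S_A$ vanishes, and the kernels of the invariant factors are totally geodesic. The statement is modelled on the integrability criterion for endomorphism fields \cite{Th,Bo}, with the Lie bracket replaced by the symmetric bracket of \cite{Le}. For Levi-Civita connections, $S_A$ is the associated Nijenhuis tensor of \cite{Ma}. The theorem of \cite{GN} also asserts that the parametrisation of the geodesics is forced. This assertion fails: in fact every parametrisation belonging to $p$ occurs. Proposition \ref{all} describes all the connections.

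In Section \ref{sphere} we attach an almost complex structure on $S^6$ to each complex octonionic cross product on $\C^7$ whose quadratic form has no non-zero real null vector. Our main result, Theorem \ref{main}, is that these are exactly the structures compatible with the great circles. No metric, symmetry or non-degeneracy assumption is made. Section \ref{local} contains the local part of the proof, and shows that a holomorphic solution of the compatibility equation is of one of four kinds. In Section \ref{global} we exclude three of them on the sphere. We deduce Corollary \ref{even}, which solves the conditions of Theorem \ref{crit} on every $S^{2m}$, and Corollary \ref{orth}, which classifies the almost Hermitian structures of Gray--Hervella class $W_1\oplus W_3\oplus W_4$ on the round $S^6$. Other closed projectively flat manifolds are not treated. Section \ref{ex} gives examples.

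\subsection{Conventions}
Manifolds are connected, and all data are smooth. Connections may have torsion. Real tensors are extended complex multilinearly, and $\partial_v$ is the flat derivative along $v$. Repeated indices are summed over $1,2,3$, and $\eps$ is the alternating symbol. Spheres carry the projective structure of great circles. References to \cite{GN} are to the arXiv version.

\section{Parallel endomorphisms on a projective manifold}\label{endo}

\subsection{A projective invariant}
The symmetric bracket of a connection $\nabla$ is $\{X,Y\}=\nabla_XY+\nabla_YX$. Two connections have the same parametrised geodesics if and only if their brackets agree. They have the same paths if and only if their brackets differ by $\Upsilon(X)Y+\Upsilon(Y)X$ for a 1-form $\Upsilon$. A distribution is \emph{totally geodesic} if its sections are closed under $\{\,,\}$. This depends only on the paths.

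For an endomorphism field $A$ put
\[
S_A(X,Y)=\{AX,AY\}-A\{AX,Y\}-A\{X,AY\}+A^2\{X,Y\}.
\]
Define commuting operators on $(1,2)$ tensors by
\[
(\delta_1K)(X,Y)=K(AX,Y)-AK(X,Y),\quad (\delta_2K)(X,Y)=K(X,AY)-AK(X,Y).
\]

\begin{lemma}\label{inv}
$S_A$ is a symmetric tensor that depends only on $A$ and the paths of $\nabla$. It vanishes if $\nabla A=0$.
\end{lemma}
\begin{proof}
Expanding gives
\begin{equation}\label{SR}
S_A(X,Y)=R(X,Y)+R(Y,X),\qquad R(X,Y)=(\nabla_{AX}A)Y-A(\nabla_XA)Y.
\end{equation}
Adding a tensor $K$ to the bracket adds $\delta_1\delta_2K$ to $S_A$. Finally, $\delta_2$ annihilates $\Upsilon(X)Y$ and $\delta_1$ annihilates $\Upsilon(Y)X$.
\end{proof}

\subsection{The existence theorem}

\begin{theorem}\label{crit}
For an endomorphism field $A$ on a projective manifold $(M,p)$ the following are equivalent.
\begin{itemize}
\item[(a)] $A$ is parallel for a connection with the paths of $p$.
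\item[(b)] For every $\nabla\in p$, $A$ is parallel for a connection with the same parametrised geodesics as $\nabla$.
\item[(c)] The invariant factors $P_1|P_2|\cdots|P_k$ of $A$ are constant on $M$, $S_A=0$, and each $\ker P_j(A)$ is totally geodesic.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (b) implies (a). Under (a), parallel transport preserves $A$ and each $\ker P_j(A)$, so (c) follows from Lemma \ref{inv}.

Assume (c), and fix $\nabla\in p$. The conditions in (b) are affine in the connection, so by a partition of unity we may work locally. The values of $A$ lie in one conjugacy class, so there is a local frame in which $A$ is a constant matrix in rational canonical form. Thus $TM=\bigoplus V_j$, where $V_j$ is cyclic with generator $v_j$ and minimal polynomial $P_j$. Let $\nabla^0$ make this frame parallel, and put
\[
K(X,Y)=\{X,Y\}-\nabla^0_XY-\nabla^0_YX .
\]
Then $K$ is symmetric and $\delta_1\delta_2K=S_A=0$.

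We claim that $K=K_1+K_2$ with $\delta_1K_1=\delta_2K_2=0$. It suffices to prove this on each $V_i\times V_j$, and by symmetry we may take $i\le j$. Both $V_i$ and $V_j$ lie in $\ker P_j(A)$, which is totally geodesic and $\nabla^0$-parallel. So $P_j(A)K(X,v_j)=0$ for $X\in V_i$. Hence
\[
K_2(X,A^lv_j):=A^lK(X,v_j),\qquad l\ge0,
\]
is well defined, and $\delta_2K_2=0$. Put $K_1=K-K_2$. Then $K_1$, and so also $\delta_1K_1$, vanishes when its second argument is $v_j$. Since $\delta_2(\delta_1K_1)=0$ and $v_j$ generates $V_j$, we get $\delta_1K_1=0$. This proves the claim.

Now let $L(X,Y)=\frac12\big(K_2(X,Y)+K_1(Y,X)\big)$. Then $L(X,AY)=AL(X,Y)$ and $L(X,Y)+L(Y,X)=K(X,Y)$. So $\nabla^0_XY+L(X,Y)$ preserves $A$ and has the same bracket as $\nabla$.
\end{proof}

\subsection{The almost complex case}
For $A=J$ every $P_j$ is $t^2+1$, and (c) reduces to $S_J=0$. In the notation of \cite{GN} we have $R(X,Y)=4G_-(Y,X)$, so $S_J=8G_-^{\rm symm}$ and we recover the criterion given there. Note that $S_J$ vanishes on $T^{1,0}\times T^{0,1}$, while for sections $v,w$ of $T^{0,1}$ it equals $-4\{v,w\}^{1,0}$. Hence
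\begin{equation}\label{tg}
J \text{ is compatible with } p\iff T^{0,1}\text{ is totally geodesic}.
\end{equation}

\begin{proposition}\label{all}
Let $\nabla'$ preserve $J$ and have the paths of $p$. Then the connections with these two properties are exactly
\[
\nabla'_XY+\Upsilon(X)Y+T(X,Y),
\]
where $\Upsilon$ is any real 1-form and $T$ is any skew, complex bilinear $(1,2)$ tensor. The parametrised geodesics are those of $\nabla'$ if and only if $\Upsilon=0$.
\end{proposition}
\begin{proof}
The connection $\nabla'_XY+L(X,Y)$ has both properties if and only if $L$ is complex linear in $Y$ and $L(X,X)=\Upsilon(X)X$ for some $\Upsilon$. Then $T=L-\Upsilon\otimes{\rm id}$ is skew and complex linear in $Y$, hence also in $X$.
\end{proof}

\begin{remark}\label{err}
In \cite[Theorem 5.10]{GN} it is stated that, for a distinguished choice of $\nabla'$, necessarily $\Upsilon=0$. The last step of the proof there omits a term $JT(X,JX)$. See Section \ref{ex2} for a counterexample.
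\end{remark}

\section{Compatible almost complex structures on the six-sphere}\label{sphere}

\subsection{Geodesic fields}
An almost complex structure $J$ on $S^6$ determines, for $x\in\R^7\setminus\{0\}$, the complex 4-plane
\[
W_x=\C x\oplus T^{0,1}_{x/|x|}\subset\C^7 .
\]
This identifies almost complex structures with fields of 4-planes that are constant on rays and satisfy $W_x\cap\overline W_x=\C x$.

\begin{definition}
Let $W$ be a field of 4-planes in $\C^7$ with $z\in W_z$, either smooth on an open subset of $\R^7\setminus\{0\}$ or holomorphic on an open subset of $\C^7\setminus\{0\}$. It is a \emph{geodesic field} if the tensor
\[
h:W\times W\to\C^7/W,\qquad h(v,w)=\partial_vw \bmod W,
\]
is skew.
\end{definition}

Locally we may split $\C^7=E\oplus F$ so that $W_z$ is the graph of a linear map $B(z):E\to F$. For $a\in E$ let $X_a$ be the section $a+Ba$ of $W$. Identifying $W$ with $E$ and $\C^7/W$ with $F$, we have $h(a,b)=(X_aB)b$.

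\begin{lemma}\label{ana}
$J$ is compatible if and only if $W$ is a geodesic field. In that case $W$ is real analytic.
\end{lemma}
\begin{proof}
For fields tangent to the sphere, $\partial_vw$ agrees modulo $x$ with the Levi-Civita derivative. Also $h(x,\cdot)=h(\cdot,x)=0$. So the first claim is \eqref{tg}.

The equation $(X_aB)b+(X_bB)a=0$ has the form $\sum_j\mathcal L^j(B)\partial_jB=0$, with $\mathcal L^j$ polynomial in $B$. A real covector $\tau\neq0$ does not vanish on $W$, because $W+\overline W=\C^7$. So the symbol $\dot B\mapsto\tau(X_a)\dot Bb+\tau(X_b)\dot Ba$ is injective. Applying $\sum_k\mathcal L^k(B)^*\partial_k$ gives a determined elliptic system of second order with real analytic coefficients. Smooth solutions of such systems are real analytic \cite{Mo}.
\end{proof}

\subsection{Cayley products}
A \emph{Cayley product} is a bilinear product $\times$ on $\C^7$ that is linearly isomorphic to the complexified cross product of the imaginary octonions. We recall some standard facts \cite{SV}. There is a non-degenerate symmetric form $q$, for which we write $q(x)=q(x,x)$, such that
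\begin{equation}\label{sq}
x\times(x\times v)=q(x)v-q(x,v)x,
\end{equation}
and $\phi(u,v,w):=-\frac12q(u\times v,w)$ is alternating. The automorphism group $G_2^\C$ has dimension 14 and is transitive on $\{q=1\}$. The Cayley products are exactly those for which, in some basis $e_0,e_i,f^i$, the non-zero components of $q$ and $\phi$ are, up to symmetry,
\begin{equation}\label{nf}
\begin{gathered}
q(e_0,e_0)=1,\qquad q(e_i,f^j)=-2\delta_i^j,\\
\phi(e_0,e_i,f^j)=\delta_i^j,\qquad\phi(e_1,e_2,e_3)=\phi(f^1,f^2,f^3)=2 .
\end{gathered}
\end{equation}
In such a basis
\begin{equation}\label{tab}
e_0\times e_i=e_i,\quad e_0\times f^i=-f^i,\quad e_i\times e_j=2\eps_{ijk}f^k,\quad e_i\times f^j=-2\delta_i^je_0 .
\end{equation}

We call $\times$ \emph{admissible} if $q(x)\neq0$ for all real $x\neq0$. Up to scale, the admissible products form a non-empty open subset of $PGL(7,\C)/G_2^\C$, which has complex dimension 34. For such a product choose a continuous square root $\lambda$ of $q$ on the simply connected set $\R^7\setminus\{0\}$. Let $P_x^\pm$ be the eigenspace of $v\mapsto x\times v$ for the eigenvalue $\pm\lambda(x)$. By \eqref{tab} these spaces are 3-dimensional and null, and they span the $q$-orthogonal complement of $x$. Put
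\begin{equation}\label{model}
W_x=\C x\oplus P^+_x .
\end{equation}

\begin{proposition}\label{exist}
Formula \eqref{model} defines a compatible almost complex structure on $S^6$. Its Nijenhuis tensor $\Lambda^2T^{0,1}\to T^{1,0}$ is everywhere an isomorphism. The two choices of $\lambda$ give opposite orientations. Products that give the same structure are proportional.
\end{proposition}
\begin{proof}
On $W_x$ the form $q$ is the square of a linear form. If $W_x$ contained a real 2-plane, this linear form would map that plane isomorphically onto $\C$. Then $q$ would have winding number $\pm2$ on a great circle, which is impossible since $q$ has no zero on $S^6$. So $W_x\cap\overline W_x=\C x$.

Let $w$ be a section of $P^+$, and differentiate $x\times w=\lambda w$ along any vector $v$. As $x\times{}$ acts on $\C^7/W$ by $-\lambda$, we obtain
\begin{equation}\label{der}
2\lambda\,\partial_vw\equiv v\times w\pmod W .
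\end{equation}
Hence $h$ is skew. Since $[v,w]\equiv2h(v,w)$ on $W$, the claim about the Nijenhuis tensor follows from \eqref{tab}.

If $\lambda$ were odd then $W_{-x}=W_x$, and the antipodal map would preserve $J$. This is impossible, as that map reverses orientation. So $\lambda$ is even and $P^+_{-x}=P^-_x$. Thus $-\lambda$ gives the antipodal image of $J$, which has the opposite orientation.

It also follows that $J$ determines both eigenspaces of $x\times{}$ on $\C^7/\C x$. So if $\times'$ gives the same $J$, then $x\times v\equiv\kappa(x)\,x\times'v$ modulo $x$, where $\kappa=\lambda/\lambda'$. Wedging with $x\wedge v$ and interchanging $x$ and $v$ gives $\kappa(x)=\kappa(v)$ for generic pairs, so $\kappa$ is constant. Then $x\times v-\kappa\,x\times'v$ lies in both $\C x$ and $\C v$, so it vanishes.
\end{proof}

The next two sections prove that there are no other examples.

\begin{theorem}\label{main}
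An almost complex structure on $S^6$ is parallel for a connection whose paths are the great circles if and only if it is given by \eqref{model}. Those inducing a given orientation are thus in bijection with the admissible Cayley products up to scale.
\end{theorem}

\section{The local problem}\label{local}

In this section $W$ is a holomorphic geodesic field on a ball $U\subset\C^7\setminus\{0\}$, and it is the graph of $B$ there. Let $z_E$ be the $E$-component of $z$. Then $h(\cdot,z_E)=0$, so by skewness $W$ is constant in the radial direction, and $h$ is a skew map on the 3-dimensional space $E/\C z_E$.

\begin{theorem}\label{loc}
At least one of the following holds.
\begin{itemize}
\item[(i)] $W$ is the restriction of a rational map on $\CP^6$.
\item[(ii)] Outside a proper analytic subset of $U$, each point $z$ lies in a proper linear subspace $L$ such that $W_y\subset L$ for all $y\in L$ near $z$.
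\item[(iii)] Some fixed non-zero vector lies in every $W_z$.
\item[(iv)] For some Cayley product, $z\wedge v\wedge(z\times v)=0$ whenever $v\in W_z$.
\end{itemize}
\end{theorem}

The theorem follows from Lemmas \ref{d3}, \ref{red}, \ref{r1} and \ref{r3} below. By the identity theorem, (i), (iii) and (iv) need only be verified on some open subset.

\subsection{Restriction to a line}
For $a\in E$ define $h_a=h(a,\cdot):E\to F$, and define $C_a:F\to F$ by $C_a\xi=(\partial_\xi B)a$.

\begin{lemma}\label{line}
For $t$ small and $y=z+tX_a(z)$ we have
\begin{equation}\label{star}
B(y)-B(z)=t(1+tC_a)^{-1}h_a,
\end{equation}
where $C_a$ and $h_a$ are evaluated at $z$.
\end{lemma}
\begin{proof}
Since $h(a,a)=0$, the field $X_a$ is constant along its own integral curves. So $B(y)a=B(z)a$. Fix $t\ne0$ and $c\in E$, and put $\xi=t(1+tC_a)^{-1}h_ac$. Vary $(z,a)$ in the direction $\dot z=X_c+\xi$, $\dot a=-c/t$. Then $(\partial_{\dot z}B)a=-h_ac+C_a\xi=-\xi/t$, and so $\dot y=0$. Differentiating $B(y)a=B(z)a$ now gives $B(y)\dot a=B(z)\dot a-\xi/t$, that is, $(B(y)-B(z))c=\xi$.
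\end{proof}

Put
\[
R_a=\sum_{l\ge0}C_a^l(\im h_a)\subset F,\qquad H_a=W_z\oplus R_a .
\]
By \eqref{star}, $H_a$ is the linear span of the spaces $W_y$ along the line $y=z+tX_a(z)$. So it is constant along that line, and it does not depend on the choice of splitting. Let $d$ be the maximum of $\dim R_a$ over all $z$ and $a$, and let $r$ be the maximal rank of $h:\Lambda^2E\to F$.

\begin{lemma}\label{d3}
If $d=3$ then (i) holds.
\end{lemma}
\begin{proof}
Let $(z,a)$ range over a small connected neighbourhood of a point $(z_0,a_0)$ at which $R_a=F$. For $(s:t)\in\CP^1$ put
\[
\Psi=[sz+tX_a(z)]\in\CP^6,\qquad\widetilde W=\{X_c(z)+\xi:\ (s+tC_a)\xi=t\,h_ac\}.
\]
The map $(c,\xi)\mapsto(s+tC_a)\xi-th_ac$ is onto $F$. This is clear for $t=0$. For $t\neq0$, a covector annihilating its image is an eigenvector of $C_a^*$ that annihilates $\im h_a$, so it annihilates $R_a=F$. Thus $\widetilde W$ is a holomorphic family of 4-planes.

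The variation of $sz+tX_a(z)$ under $\dot z=X_c+\xi$ and $\dot a$ is
\[
X_{sc+t\dot a}+(s+tC_a)\xi-th_ac ,
\]
so $\Psi$ is a submersion. For $t/s$ small, \eqref{star} gives $\widetilde W=W\circ\Psi$. By the identity theorem $d\widetilde W$ vanishes on $\ker d\Psi$ everywhere, so $\widetilde W$ factors locally through $\Psi$. Now $\Psi$ embeds $\{(z_0,a_0)\}\times\CP^1$ as a line, because $h_{a_0}\neq0$. Hence $W$ extends holomorphically to a neighbourhood of this line. A meromorphic function on a connected neighbourhood of a line in $\CP^6$ is rational \cite{Ba}. Applying this to the entries of $B$ gives (i).
\end{proof}

Let $W^\infty$ be the distribution spanned by the sections of $W$ and their iterated Lie brackets, and put $H=\sum_aH_a$. From now on we discard the proper analytic subset on which any of $\operatorname{rank}h$, $\max_a\dim R_a$, $\dim H$, $\dim W^\infty$ is not maximal.

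\begin{lemma}\label{red}
Suppose that $d\le2$. Then either (ii) holds, or else $d=2$, $r\in\{1,3\}$ and $W^\infty=\C^7$.
\end{lemma}
\begin{proof}
As $d\le2$, we have $R_a=\im h_a+C_a\im h_a$. Differentiating \eqref{star} twice at $t=0$ gives $X_ah_a=-2C_ah_a$. Therefore
\[
[X_a,X_b]=2h_ab,\qquad[X_a,[X_a,X_b]]=-6C_ah_ab ,
\]
and so $H\subset W^\infty$.

Suppose first that $\dim H=4+d$. Then $H=H_a$ for generic $a$, so $H$ is constant along $X_a$ for generic $a$, and hence for all $a$. It is therefore constant on the leaves of $W^\infty$. The leaf through $z$ lies in $L:=H_z$, since each of its points $y$ lies in $W_y\subset H_y=L$. It is open in $L$, since $H\subset W^\infty$. As $\dim L\le6$, this is (ii).

Now suppose that $\dim H>4+d$. For generic $a$ the map $h_a$ has rank $\min(r,2)$, so $d\ge\min(r,2)$. If $d=r$ then $R_a=\im h$ for generic $a$, and $\dim H=4+d$. So $d\neq r$, which leaves only $d=2$ and $r\in\{1,3\}$. Then $\dim H=7$.
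\end{proof}

\subsection{Rank one}

\begin{lemma}\label{r1}
If $r=1$ and $W^\infty=\C^7$ then (iii) holds.
\end{lemma}
\begin{proof}
Write $h=\beta\otimes n$, where $n\in F$ and $\beta$ is a 2-form on $E$. The kernel $K$ of $\beta$ is 2-dimensional and contains $z_E$. Put
\[
\ell(z)=\{X_k(z):k\in K_z,\ C_kn=0\}\subset W_z .
\]
We show that $\ell$ is a line and that it is constant along $W$. It is then constant along $W^\infty=\C^7$, which proves the lemma.

Fix $z$, and $a,b$ with $\beta_z(a,b)=1$. Put $\Pi=K_z+\C a$ and $\widehat\Pi=\{X_c(z):c\in\Pi\}$. The points of $\widehat\Pi$ near $z$ are $y=z+X_c(z)$, with $c=ta+k$ small and $k\in K_z$. By \eqref{star},
\[
B(y)-B(z)=(1+C_c)^{-1}h_c ,
\]
and this vanishes on $\Pi$. So $\widehat\Pi\subset W_y$ and $h_y(\Pi,\Pi)=0$, whence $K_y\subset\Pi$. The map
\[
g(t,k):=(B(y)-B(z))b=t(1+tC_a+C_k)^{-1}n
\]
has differential $h_y(\cdot,b)|_\Pi$, which has rank one and kernel $K_y$. By the rank theorem, $g(t,k)=g(u,0)$ for a holomorphic function $u(t,k)$, and $u$ vanishes only where $t=0$. Thus
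\[
(1+tC_a+C_k)g=tn,\qquad(1+uC_a)g=un,
\]
and so $C_kg=(t/u-1)g$ for $t\ne0$. Since $C_k$ has finitely many eigenvalues, $t/u-1$ is a function $\chi(k)$ of $k$ alone. Dividing by $u$ and letting $t\to0$ gives $C_kn=\chi(k)n$, so $\chi$ is linear.

We now have $u=t/(1+\chi(k))$, and hence
\[
K_y=\ker du=\{u\chi(k')a+k':k'\in K_z\}.
\]
Here $\chi\neq0$, since $K_y$ contains $y_E$ and so is not constant. Thus $\ell(z)$ is a line, namely the intersection of the planes $\{X_k(y):k\in K_y\}$ over all $y\in\widehat\Pi$ near $z$. The same description, with the same $\widehat\Pi$, applies at nearby points of $\widehat\Pi$. By the identity theorem $\ell$ is therefore constant on $\widehat\Pi$ near $z$, and in particular along $X_a$. As $a\notin K_z$ was arbitrary, $\ell$ is constant along $W$.
\end{proof}

\subsection{Rank three}
We use moving frames on an open subset of $\CP^6$. Choose a holomorphic frame $e_0,e_i,f^i$ of $\C^7$ such that $e_0$ spans $\C z$ and $e_0,\dots,e_3$ span $W$. Write
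\begin{align*}
de_0&=\alpha e_0+\theta^ie_i+\eta_if^i,\\
de_i&=\alpha e_i+\pi_ie_0+\omega_i^je_j+\mu_{ij}f^j,\\
df^i&=\alpha f^i+\rho^ie_0+\nu^{ij}e_j+\sigma^i_jf^j .
\end{align*}
The forms $\theta^i,\eta_i$ are a coframe. From $d^2=0$ we get
\begin{align*}
d\alpha&=\theta^k\wedge\pi_k+\eta_k\wedge\rho^k,\\
d\theta^k&=\theta^l\wedge\omega_l^k+\eta_l\wedge\nu^{lk},\\
d\eta_i&=\theta^k\wedge\mu_{ki}+\eta_k\wedge\sigma^k_i,\\
d\pi_i&=\omega_i^k\wedge\pi_k+\mu_{ik}\wedge\rho^k,\\
d\mu_{ij}&=\pi_i\wedge\eta_j+\omega_i^k\wedge\mu_{kj}+\mu_{ik}\wedge\sigma^k_j,\\
d\omega_i^j&=\pi_i\wedge\theta^j+\omega_i^k\wedge\omega_k^j+\mu_{ik}\wedge\nu^{kj}-\delta_i^jd\alpha,\\
d\sigma^j_i&=\rho^j\wedge\eta_i+\sigma^j_k\wedge\sigma^k_i+\nu^{jk}\wedge\mu_{ki}-\delta_i^jd\alpha .
\end{align*}

\begin{lemma}\label{can}
Let $\psi^k$ and $\kappa$ be 1-forms.
\begin{itemize}
\item[(a)] If $\eps_{ikl}\psi^k\wedge\theta^l\equiv0$ modulo the $\eta_j$, for all $i$, then $\psi^k\equiv0$ modulo the $\eta_j$.
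\item[(b)] If $\eps_{ikl}\psi^k\wedge\theta^l=\kappa\wedge\eta_i$ for all $i$, then $\kappa=0$ and $\psi^k=0$.
\end{itemize}
The same holds with $\theta$ and $\eta$ interchanged.
\end{lemma}
\begin{proof}
In (a) we have $\psi^k\wedge\theta^l\equiv\psi^l\wedge\theta^k$. Wedging with $\theta^k$ shows that $\psi^k\equiv t_k\theta^k$ (no sum). Then $t_k+t_l=0$ for $k\ne l$, so all $t_k$ vanish. In (b), part (a) gives $\psi^k=\psi^{km}\eta_m$. Comparing terms gives $\kappa=\kappa_l\theta^l$ and $\eps_{ikl}\psi^{km}=-\kappa_l\delta_i^m$. Taking $i=l=m$ gives $\kappa=0$, and then $\psi^k=0$.
\end{proof}

\begin{lemma}\label{r3}
If $r=3$ and $d=2$ then (i) or (iv) holds.
\end{lemma}
\begin{proof}
\emph{Step 1: normalising $\mu$.} Since $r=3$, we may choose the $f^j$ so that $\mu_{ij}=\eps_{ijk}\theta^k+b_{ij}^k\eta_k$. At a given point take $E=W_z$ and $F=\langle f^j\rangle$. For $a=a^ie_i\neq0$ we have
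\[
\im h_a=\{\xi_jf^j:\xi_ja^j=0\},\qquad C_af^k=a^ib_{ij}^kf^j .
\]
As $d=2$, the map $C_a$ preserves $\im h_a$. So $b_{ij}^ka^ia^j$ is proportional to $a^k$, and hence $b_{(ij)}^k=l_{(i}\delta_{j)}^k$ for some $l_i$. Replacing $e_i$ by $e_i-l_ie_0$ makes $\mu_{ij}$ skew, say $\mu_{ij}=\eps_{ijk}(\theta^k+b^{kl}\eta_l)$. Replacing $f^l$ by $f^l-b^{kl}e_k$ then gives
\begin{equation}\label{mu}
\mu_{ij}=\eps_{ijk}\theta^k .
\end{equation}

\emph{Step 2: normalising $\pi$.} Put $\tau_j^k=\omega_j^k+\sigma_j^k-\delta_j^k\tr\omega$. Differentiate \eqref{mu}, and use the identity $\eps_{kjl}\omega_i^k+\eps_{ikl}\omega_j^k+\eps_{ijk}\omega_l^k=\eps_{ijl}\tr\omega$. The result is
\begin{equation}\label{E}
\eps_{ikl}\tau_j^k\wedge\theta^l=\pi_i\wedge\eta_j+\eps_{ijk}\nu^{lk}\wedge\eta_l .
\end{equation}
By Lemma \ref{can}(a), $\tau_j^k=t_j^{km}\eta_m$. Write $\pi_i=p_{il}\theta^l+c_i^l\eta_l$, and contract \eqref{E} with $v^iv^j$ for an arbitrary $v$. The $\eta\wedge\eta$ terms show that $c_i^l=c\,\delta_i^l$ for a function $c$. The mixed terms give
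\begin{equation}\label{mix}
\eps_{ikl}v^iv^jt_j^{km}=-p_{il}v^iv^m .
\end{equation}
Contracting with $v^l$ shows that $p_{il}$ is skew. Replacing $f^j$ by $f^j+b^je_0$ preserves \eqref{mu} and subtracts $\eps_{ijk}b^j\theta^k$ from $\pi_i$. So we may assume that $p_{il}=0$. Then \eqref{mix} shows that $\tau_j^k=\gamma\delta_j^k$ for a 1-form $\gamma$. With $\zeta=\gamma+\tr\omega$ we have reached
\begin{equation}\label{two}
\pi_i=c\,\eta_i,\qquad\omega_i^j+\sigma_i^j=\zeta\delta_i^j .
\end{equation}

\emph{Step 3: the remaining forms.} Differentiating the first equation of \eqref{two} gives
\[
(dc-c\zeta)\wedge\eta_i=\eps_{ikl}\theta^l\wedge(\rho^k-c\,\theta^k).
\]
By Lemma \ref{can}(b), $\rho^k=c\,\theta^k$ and $dc=c\zeta$. Hence $d\alpha=0$. Differentiating the second equation of \eqref{two} now gives
\[
\delta_i^j\,d\zeta=\eps_{ikl}\theta^l\wedge(\nu^{kj}+\nu^{jk}).
\]
The trace gives $d\zeta=0$, and then Lemma \ref{can}(b) shows that $\nu$ is skew. Write $\nu^{lk}=\eps^{lkm}n_m$. Then \eqref{E} becomes
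\[
\gamma\wedge\theta^k=\eps^{kij}\big(n_i+\tfrac c2\eta_i\big)\wedge\eta_j ,
\]
and Lemma \ref{can}(b) gives $\gamma=0$ and $n_i=-\frac c2\eta_i$. In particular $dc=c\tr\omega$.

\emph{Step 4: the case $c\equiv0$.} Here $\pi=\rho=\nu=0$, so the subspaces $\langle e_i,f^j\rangle$ and $F=\langle f^j\rangle$ are constant. Let $P_0$ be the value of $\langle e_i\rangle$ at a base point $z_0$. Use the affine chart $z=z_0+u+\xi$, with $u\in P_0$ and $\xi\in F$. Then $\langle e_i\rangle$ is the graph of a map $B'(u,\xi):P_0\to F$. Equation \eqref{mu} says that $B'$ is independent of $\xi$, and that $(\partial_aB')b$ is skew in $a,b\in P_0$. So $(\partial_{a'}\partial_aB')b$ is symmetric in $a',a$ and skew in $a,b$, and it therefore vanishes. Thus $B'$ is affine, and (i) holds.

\emph{Step 5: the case $c\ne0$.} The rescaling $(e_i,f^i)\mapsto(se_i,s^2f^i)$ preserves \eqref{mu} and multiplies $c$ by $s^3$. So we may take $c=2$, and then $\tr\omega=0$. Since $d\alpha=0$, a rescaling of the whole frame makes $\alpha=0$. Thus
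\begin{align*}
de_0&=\theta^ie_i+\eta_if^i,\\
de_i&=2\eta_ie_0+\omega_i^je_j+\eps_{ijk}\theta^kf^j,\\
df^i&=2\theta^ie_0-\eps^{ijk}\eta_ke_j-\omega_j^if^j .
\end{align*}
These are the structure equations of $G_2^\C$: substitution shows that the tensors $q$ and $\phi$ with components \eqref{nf} in this moving frame are constant. They define a fixed Cayley product with $e_0\times e_i=e_i$, and so (iv) holds.
\end{proof}

\section{The classification}\label{global}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{crit} and Proposition \ref{exist}, it remains to show that a compatible $J$ is given by \eqref{model}. By Lemma \ref{ana}, $W$ is real analytic on $\R^7\setminus\{0\}$. So it extends to a holomorphic geodesic field on a small ball $U\subset\C^7$ about a real point, and Theorem \ref{loc} applies. By analyticity, each of (i), (iii) and (iv) persists on all of $\R^7\setminus\{0\}$.

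First, $h$ is not identically zero; this step is the argument of \cite{LB,Wi}. If $h\equiv 0$, the differential of $x\mapsto W_x$ annihilates $T^{0,1}$. It is injective on $T^{1,0}$, because $\partial_vx=v$. So this map is a $J$-holomorphic immersion of $S^6$ into a complex Grassmannian. The K\"ahler form then pulls back to a symplectic form, contradicting $H^2(S^6)=0$.

In case (i) we have $W_{-x}=W_x$, so the antipodal map preserves $J$. This is impossible, as it reverses orientation.

In case (ii), a proper analytic subset of $U$ cannot contain all real points. So we may take $z$ real with $h_z\neq0$, and then $\dim L$ is 5 or 6. Since $L+\overline L=\C^7$, the set $\Sigma=L\cap S^6$ is a sphere of dimension 2 or 4. By analyticity $W_y\subset L$ for all $y\in\Sigma$. The space $L/\C y$ contains $T^{0,1}_y$, so it is $J$-invariant. Hence so is $T_y\Sigma\otimes\C=(L\cap\overline L)/\C y$. Thus $\Sigma$ is an almost complex submanifold, and its normal bundle is the trivial complex bundle $\C^7/L$. The bundle $TS^6|_\Sigma$ is also trivial, since $\Sigma$ is contractible in $S^6$. So the top Chern class of $\Sigma$ vanishes, contradicting $\chi(\Sigma)=2$.

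In case (iii), write the fixed vector as $v_1+iv_2$ with $v_1,v_2$ real. If $v_1,v_2$ are independent, then $W_{v_1}$ contains the real vector $v_2$. Otherwise some fixed non-zero real vector lies in every $W_x$. Both possibilities contradict $W_x\cap\overline W_x=\C x$.

So (iv) holds. Then $x\times{}$ preserves every line in $W_x/\C x$, so it acts there by a scalar $\lambda(x)$, which is smooth in $x$. By \eqref{sq}, $\lambda^2=q$. At a real zero $x\ne0$ of $q$ we would have $dq=2\lambda\,d\lambda=0$, contradicting the non-degeneracy of $q$. Hence the product is admissible, and $W$ is given by \eqref{model}. \qed

\subsection{Even dimensional spheres}

\begin{corollary}\label{even}
An endomorphism field on $S^{2m}$ is parallel for a connection whose paths are the great circles if and only if it is a constant multiple of the identity, or it equals $a+bJ$ with $a,b$ constant and one of the following holds:
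\begin{itemize}
\item $m=1$ and $\pm J$ is one of the structures classified in \cite{Me};
\item $m=3$ and $J$ is given by \eqref{model}.
\end{itemize}
\end{corollary}
\begin{proof}
The bundle $TS^{2m}$ has non-zero Euler class, so it has no proper non-zero subbundle. The minimal polynomial of a parallel endomorphism is therefore irreducible, and the endomorphism is scalar or of the form $a+bJ$. By \cite{BS}, an almost complex structure exists only for $m=1,3$. For $m=1$ compatibility is the condition studied in \cite{Me}, by \cite[Theorem 6.1]{GN}. For $m=3$ apply Theorem \ref{main}.
\end{proof}

\subsection{The almost Hermitian case}
An almost Hermitian structure has class $W_1\oplus W_3\oplus W_4$ exactly when it admits a Hermitian connection with totally skew torsion \cite{FI}. Such a connection has the Riemannian geodesics, so the following applies to all structures of this class on the round sphere.

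\begin{corollary}\label{orth}
The compatible almost complex structures on $S^6$ that are orthogonal for the round metric are exactly the images of the standard octonionic structure under conformal diffeomorphisms.
\end{corollary}
\begin{proof}
Let $g$ be the Euclidean form. The structure \eqref{model} is orthogonal if and only if $g$ has rank one on each $W_x$. This holds if $q$ is a multiple of $g$.

Conversely, suppose that it holds, and let $w$ be a section of $P^+$. Differentiate $g(x,w)^2=g(x,x)g(w,w)$ along $\xi\in P^-$. By \eqref{der} and \eqref{tab} we have $\partial_\xi w\in W$, so the terms containing $\partial_\xi w$ cancel. What remains is $g(u,\xi)=0$, where $u=g(x,w)w-g(w,w)x$. Also $g(u,W)=0$, so $u=0$. Thus $P_x^+$ is $g$-orthogonal to $x$, and so is $P^-_x=P^+_{-x}$. Hence every $x$ has the same orthogonal complement for $q$ and for $g$, and $q$ is a multiple of $g$.

The orthogonal compatible structures of a given orientation therefore form the connected manifold $\mathcal P=SO(7,\C)/G_2^\C$, of real dimension 14. As $T^{0,1}$ is null, \eqref{tg} is unaffected by conformal changes of the metric. So the 28-dimensional group $SO_0(7,1)$ acts on $\mathcal P$. The action is smooth, since the product is read off from $W_x$ and $W_{-x}$.

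A stabiliser preserves the volume form determined by the non-degenerate Nijenhuis tensor (see \cite{Br}), and hence a metric in the round conformal class. So it is compact, and after moving along the orbit we may suppose that it lies in $SO(7)$. It is then a compact subgroup of a conjugate of $G_2^\C$, and has dimension at most 14. So every orbit is open, and there is only one. A reflection supplies the other orientation.
\end{proof}

\section{Examples}\label{ex}

\subsection{The kernel condition is needed}
On flat $\R^3$ let $A=\partial_3\otimes(dx^2-2x^1dx^1)$. Its invariant factors are $t$ and $t^2$, and $S_A=0$ by \eqref{SR}. However $X=\partial_1+2x^1\partial_2$ lies in $\ker A$, while $\{X,X\}=4\partial_2$ does not. So the last condition in Theorem \ref{crit}(c) does not follow from the others.

\subsection{The parametrisation is not forced}\label{ex2}
On $\C^m$, with its flat projective structure, the distinguished connections of \cite{GN} are the flat one. The connection $\partial_XY+dx^1(X)Y$ preserves $J$, and its paths are the straight lines. Its geodesics are not affinely parametrised unless $x^1$ is constant on them.

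\subsection{Structures on $S^6$ that are not orthogonal}
Transport the standard cross product by ${\rm diag}(z_1,\dots,z_7)$, where $z_j\neq0$ and $|\arg z_j|<\pi/4$. The resulting form $q=-\sum_jz_j^{-2}x_j^2$ has negative definite real part, so the product is admissible. If the $z_j$ do not all have the same argument, then $q$ is not a multiple of a real form. By the proof of Corollary \ref{orth}, the corresponding compatible structure is then orthogonal neither for the round metric nor for any image of it under $GL(7,\R)$.

\end{document}
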